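\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the rooted spider embedding theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fan, Hong and Liu proved that, under a local density condition, a $k$-edge
spider embeds with its center at any prescribed vertex of degree at least $k$,
unless all its legs are even and the host graph has one of two specified
structures. We give a short self-contained proof, in which the legs are cut
greedily from long paths. It gives a necessary and sufficient condition for the
embedding to fail.
\end{abstract}

\section{Introduction}

A \emph{spider} is a tree with at most one vertex of degree greater than two.
Its \emph{center} is a specified vertex of maximum degree, and its \emph{legs}
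are the paths from the center to the leaves. Thus a spider with $k\ge2$ edges
has at least two legs. For even $k$, let $T_0$ be the $k$-edge spider whose legs
all have length two. A spider \emph{embeds at} a vertex $u$ of $G$ if $G$
contains a copy of it with center $u$.

Graphs are finite and simple, and $V=V(G)$. We write $e(z,S)=|N(z)\cap S|$ and
$e(z,r)=e(z,\{r\})$. The following is the main theorem of \cite{FHL}
(Theorem~3.2 there), with its $\mathcal H(a,b)$ notation written out.

\begin{theorem}[Fan, Hong and Liu]\label{thm:FHL}
Let $G$ be a connected graph in which
\begin{equation}\label{eq:density}
\text{every nonempty $S\subseteq V$ is incident with more than
$(k-1)|S|/2$ edges.}
\end{equation}
Suppose that $d(u)\ge k$ and that a $k$-edge spider $T$ does not embed at $u$.
Then all legs of $T$ have even length, and there is a set $Y$ of $k/2$ vertices
such that either
\begin{enumerate}
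\item[(i)] $T\ne T_0$ and $N(x)=Y$ for every $x\in V\setminus Y$; or
\item[(ii)] $T=T_0$ and there is a set $X$ of $k/2+1$ vertices with
$u\in X\cup Y$ and $N(x)=Y$ for every $x\in X$.
\end{enumerate}
\end{theorem}

\paragraph{Previous work.}
Theorem~\ref{thm:FHL} implies the Erd\H os--S\'os conjecture for spiders, of
which special cases had been proved in \cite{Woz,FS,Fan,FH}. The full conjecture
was proved in 2026 by GPT-6 Astra \cite{Astra}, by a short count of vertex
orderings. See Wood \cite{Wood} for an exposition, and Riordan and Scott
\cite{RS} and Frederickson \cite{Fre} for simplifications. These are the simplest
proofs of the unrooted statement. However, they average over the image of the
root, so they do not place the center at a prescribed vertex. The only proof of
Theorem~\ref{thm:FHL} that we know of is the one in \cite{FHL}. It optimizes an
embedding of $T$ minus a leaf with respect to three parameters, and then applies
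three exchange lemmas whose proofs need a long case analysis.

\paragraph{What is new.}
Our contribution is a much shorter proof that needs neither that optimization nor
the exchange lemmas. It gives the following exact form of the theorem.

\begin{theorem}\label{thm:main}
Let $T$ be a spider with $k\ge2$ edges, let $G$ be connected, and let
$d(u)\ge k$. Suppose that
\begin{equation}\label{eq:weak}
\text{every nonempty $S\subseteq V\setminus\{u\}$ contains a vertex $z$ with
$2d(z)-e(z,S)\ge k$.}
\end{equation}
Put $Z=N(u)$ if $T=T_0$, and $Z=V$ otherwise. Then $T$ fails to embed at $u$ if
and only if all its legs have even length and there is a set $Y\ni u$ of $k/2$
vertices with $N(x)=Y$ for every $x\in Z\setminus Y$.
\end{theorem}

This implies Theorem~\ref{thm:FHL}, which is trivial for $k=1$. Indeed,
$\sum_{z\in S}(2d(z)-e(z,S))$ is twice the number of edges incident with $S$, so
\eqref{eq:density} implies \eqref{eq:weak}. For (ii), note that
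$|N(u)\setminus Y|\ge k-(k/2-1)=k/2+1$.

The idea is as follows. A vertex outside a longest path from $u$ has no two
consecutive neighbors on that path. So cutting off a leg of length $m$ costs each
relevant outside vertex at most $m/2$ neighbors, and costs $u$ at most $m$. This
is what we can afford when $k$ drops to $k-m$. The greedy procedure can then fail
only at the last vertex of the last leg, and only if every estimate is tight.

We reuse several elementary ideas from \cite{FHL}: combining \eqref{eq:weak} with
P\'osa's rotations \cite{Posa} (Lemma~\ref{lem:rot}), the standard facts on
longest paths in Lemma~\ref{lem:long}, and the vertex swap and two-edge extension
in Section~\ref{sec:structure}. Everything we use is proved below.

\section{Three lemmas on paths}

Fix $G$, $u$ and $T$ as in Theorem~\ref{thm:main}, and put $A=N(u)$. Taking
$S=\{z\}$ in \eqref{eq:weak} gives $d(z)\ge k/2$ for every $z\ne u$.

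A path is a sequence of vertices, with positions numbered from $1$, and we also
use its name for its vertex set. Its \emph{order} $|P|$ is its number of
vertices. For $p\in P$, we write $P_p$ for the part of $P$ from $p$ to the last
vertex. Juxtaposition denotes concatenation.

An \emph{arm} is a path in $G-u$ whose first vertex is in $A$. Thus $T$ embeds at
$u$ exactly when there are disjoint arms whose orders are the leg lengths of $T$.
For $W\subseteq V\setminus\{u\}$, let $W^\circ$ be the union of the components of
$G[W]$ that meet $A$. Every vertex of $W^\circ$ is the last vertex of an arm in
$G[W^\circ]$. Also $A\cap W^\circ=A\cap W$, and no edge joins $W^\circ$ to
$W\setminus W^\circ$.

\begin{lemma}\label{lem:long}
Let $P$ be a longest arm in $G[W]$, and let $U=(W\setminus P)^\circ$. No vertex
of $U$ is adjacent to the first vertex of $P$, or to two consecutive vertices of
$P$. If $p\in P$ is adjacent to an end of a path $Q$ in $G[U]$, then at least
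$|Q|$ vertices follow $p$ on $P$.
\end{lemma}

\begin{proof}
Otherwise we get a longer arm by, respectively, prepending an arm of $G[U]$,
inserting a vertex, or replacing the part after $p$ by $Q$.
\end{proof}

\begin{lemma}\label{lem:rot}
Let $U\subseteq V\setminus\{u\}$, and let $r\notin U$ have a neighbor in $U$.
Among the longest paths in $G[U]$ that start in $N(r)$, there is a path $Q$ whose
last vertex $z$ satisfies
\[
k\le |Q|+2e(z,V\setminus U)-e(z,r).
\]
\end{lemma}

\begin{proof}
Fix one such longest path. Let $S$ be the set of last vertices of the paths that
have the same vertex set and start in $N(r)$. Choose $z\in S$ by \eqref{eq:weak},
let $Q=v_1\dots v_q$ be such a path with $v_q=z$, and put $v_0=r$. By maximality,
$z$ has no neighbor in $U\setminus Q$.

If $z$ is adjacent to $v_i$, where $0\le i<q$, then the path
$v_1\dots v_i\,v_qv_{q-1}\dots v_{i+1}$ shows that $v_{i+1}\in S$. Hence
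$e(z,Q)\le|S|-e(z,r)$. Also $e(z,Q\setminus S)\le|Q|-|S|$. Substitute these two
bounds into
\[
k\le 2d(z)-e(z,S)=e(z,Q)+e(z,Q\setminus S)+2e(z,V\setminus U).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:cut}
Let $m_1\ge\dots\ge m_j$ be positive integers with sum $K$, and let $R$ be a path
in $G-u$ with $a$ vertices in $A$. Suppose that $a>K-m_j$ and $a+|R|\ge2K$; both
conditions hold if $a\ge K$. Then $R$ contains disjoint arms of orders
$m_1,\dots,m_j$, each running along $R$ in one of the two directions.
\end{lemma}

\begin{proof}
We use induction on $j$. For $j=1$, take the arm running forward from the first
vertex of $A$ on $R$, and the arm running backward from the last one. Their
orders sum to at least $|R|+a\ge2K$, so one has order at least $K$.

Let $j\ge2$, $m=m_1$ and $R=r_1r_2\dots$. Since $a>m$, some subpath
$r_{g+1}\dots r_{g+m}$ has an end in $A$. Take the one with $g$ least as the
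first arm, and delete $r_1,\dots,r_{g+m}$ from $R$. By minimality, none of
\[
r_1,\dots,r_g\qquad\text{and}\qquad r_m,\dots,r_{m+g-1}
\]
is in $A$. If $g<m$, these $2g$ vertices are distinct, so $a$ drops by at most
$m-g$, while $|R|$ drops by $m+g$ and $K$ drops by $m$. If $g\ge m$, only one
deleted vertex is in $A$, so at least $K-m_j\ge K-m$ vertices of $A$ remain. In
both cases the induction hypothesis applies to $m_2,\dots,m_j$.
\end{proof}

\section{Embedding all legs but one}

From now on, until the last paragraph of the proof, assume that $T$ does not
embed at $u$.

A \emph{state} consists of some \emph{finished} arms, a path $R$ and a set $U$,
all pairwise disjoint in $G-u$; we allow $R$ and $U$ to be empty. The finished
arms represent some, but not all, of the legs of $T$. Let $F$ be their union, so
that $h=k-|F|$ is the total length of the remaining legs. We require:
\begin{enumerate}
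\item[(a)] $|A\cap(R\cup U)|\ge h$ and $|R|\ge h-1$.
\item[(b)] $U=U^\circ$, and all neighbors of vertices of $U$ lie in
$U\cup R\cup F\cup\{u\}$.
\item[(c)] No vertex of $U$ is adjacent to the first vertex of a finished arm, or
to two consecutive vertices of a finished arm or of $R$.
\item[(d)] If $p\in R$ is adjacent to an end of a path $Q$ in $G[U]$, then at
least $\min\{|Q|,h-1\}$ vertices follow $p$ on $R$.
\end{enumerate}

Let $z\in U$. Pair each neighbor of $z$ on a finished arm with its predecessor.
By (c), these pairs exist and are disjoint. Hence
\begin{equation}\label{eq:half}
2e(z,F)\le k-h,
\end{equation}
with equality only if all finished arms have even order and the neighbors of $z$
on them are exactly the vertices in even positions. By (b) and \eqref{eq:half},
the inequality of Lemma~\ref{lem:rot} implies
\begin{equation}\label{eq:rot}
h\le |Q|+2e(z,R)+2e(z,u)-e(z,r).
\end{equation}

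\paragraph{The initial state.}
Let $P$ be a longest arm in $G$. Lemma~\ref{lem:rot}, applied to
$V\setminus\{u\}$ with $r=u$, gives $|P|\ge k-1$. Choose a leg of $T$ of odd
length if there is one, and a shortest leg otherwise. Let its length be $m$; then
$m\le k-1$. Declare the first $m$ vertices of $P$ a finished arm, let $R$ be the
rest of $P$, and put $U=(V\setminus(P\cup\{u\}))^\circ$. Conditions (a) and (b)
are immediate, and (c) and (d) follow from Lemma~\ref{lem:long}.

\begin{lemma}\label{lem:step}
If at least two legs remain in a state, there is a state with smaller $h+|U|$. It
keeps all finished arms, its set $U$ is contained in the old one, and a longest
remaining leg still remains.
\end{lemma}

\begin{proof}
Let the remaining lengths be $m_0\ge m_1\ge\dots\ge m_t$, where $t\ge1$. Each is
at most $h-1$.

\medskip\noindent
\emph{Case 1: no edge joins $U$ to $R$.}
Put $a=|A\cap R|$. We have $a<h$, since otherwise Lemma~\ref{lem:cut} completes
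the embedding. So $U\ne\emptyset$ by (a). Let $P'$ be a longest arm in $G[U]$. By
\eqref{eq:rot} with $r=u$, we have $|P'|\ge h-1$.

Let $j\ge0$ be least with $m_1+\dots+m_j\ge a$, or let $j=t$ if there is no such
index. Put $K=m_1+\dots+m_j$. If $j\ge1$, then $a\ge K-m_j+1$ and
$|R|\ge h-1\ge K+m_j-1$. So by Lemma~\ref{lem:cut}, $R$ contains disjoint arms of
orders $m_1,\dots,m_j$. If $j=t$, an initial segment of $P'$ completes the
embedding. Hence $j<t$, and so $K\ge a$.

Finish these $j$ arms, and replace $R$ by $P'$ and $U$ by
$(U\setminus P')^\circ$. Condition (a) holds because $h$ drops by $K$ and only
$a\le K$ vertices of $A$ are lost. Conditions (b)--(d) follow from
Lemma~\ref{lem:long} and the absence of edges between $U$ and the old $R$. The
set $U$ has become smaller.

\medskip\noindent
\emph{Case 2: some vertex of $R$ has a neighbor in $U$.}
Let $r$ be the first such vertex. We claim that
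\begin{equation}\label{eq:tail}
|R_r|\ge h-2.
\end{equation}
Suppose not. Take $Q$ and $z$ from Lemma~\ref{lem:rot} for $U$ and $r$, and let
$p$ be the last vertex of $R$ in $\{r\}\cup N(z)$. It is adjacent to an end of
$Q$, and fewer than $h-1$ vertices follow it. So by (d), at least $|Q|$ vertices
follow it. The segment of $R$ from $r$ to $p$ contains all neighbors of $z$ on
$R$, no two of them consecutive, so its order is at least $2e(z,R)-e(z,r)$. Now
\eqref{eq:rot} gives
\[
|R_r|\ge|Q|+2e(z,R)-e(z,r)\ge h-2,
\]
a contradiction. This proves \eqref{eq:tail}.

Let $s$ be the first vertex of $R$ with a neighbor in $U\cup\{u\}$. Let $P'$ be a
longest arm of the form $BR_s$, where $B$ is a possibly empty path in $G[U]$. If
$s\ne r$, then $s\in A$ precedes $r$, and $R_s$ is such an arm. If $s=r$, then
$U=U^\circ$ gives such an arm with $B$ nonempty. In both cases
$|P'|\ge|R_r|+1\ge h-1$.

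Finish the first $m_t$ vertices of $P'$ as an arm. Replace $R$ by the rest of
$P'$, and $U$ by $U'=(U\setminus B)^\circ$. Then $h$ drops by $m_t$. The
discarded vertices of $R$, those before $s$, have no neighbor in $U\cup\{u\}$, so
(a) and (b) hold. No vertex of $U'$ is adjacent to the first vertex of $P'$ or to
two consecutive vertices of $Bs$, since we could then lengthen $B$ by prepending
an arm of $G[U']$ or inserting a vertex. Together with the old (c), this gives
(c). Finally, a surviving vertex of the old $R$ is followed by the same vertices
as before, and a vertex of $B$ is followed by at least $|R_r|\ge h-2\ge h-m_t-1$
vertices. This gives (d).
\end{proof}

\section{The last leg}\label{sec:last}

Starting from the initial state, apply Lemma~\ref{lem:step} until one leg
remains. Its length is $h$, so every arm in $G[R\cup U]$ has order at most $h-1$.
By (a), $h\ge2$. Also $U\ne\emptyset$, since otherwise $R$ has $h$ vertices in
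$A$ and contains an arm of order $h$.

Take $Q$ and $z$ from Lemma~\ref{lem:rot} for $U$ and $r=u$. By (c) and (d), each
neighbor of $z$ on $R$ has a successor, which is not a neighbor of $z$. Extend
$Q$ along $R$ from the first neighbor of $z$, if there is one. The resulting arm
has order at least $|Q|+2e(z,R)$, so this number is at most $h-1$. Therefore
\begin{equation}\label{eq:tight}
k\le\bigl(|Q|+2e(z,R)\bigr)+2e(z,F)+e(z,u)\le(h-1)+(k-h)+1=k.
\end{equation}
Equality holds throughout, and in particular in \eqref{eq:half}. So the first
finished arm has even order. By its choice, \emph{all legs of $T$ have even
length}, and we began with a shortest one. Hence \emph{$h$ is the greatest leg
length of $T$}.

Equality in \eqref{eq:half} also shows that $z$ is adjacent to the second vertex
$p$ of the initial longest arm $P$. Since $U$ avoids $P$, the path $QP_p$ is an
arm of order $|Q|+|P|-1$. Hence $|Q|=1$. As $Q$ is a longest arm in $G[U]$ and
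$U=U^\circ$, the set $U$ is an independent subset of $A$.

It follows that \eqref{eq:tight} holds for \emph{every} $z\in U$, with $Q=z$: its
first inequality is now just $k\le2d(z)$. Let $R'$ consist of the last $h-2$
vertices of $R$. Equality shows that the neighbors of each $z\in U$ on $R$ are
exactly the vertices in odd positions of $R'$.

Fix $x\in U$. By (a), there is a vertex $x'\in A\cap(R\cup U)$ outside
$R'\cup\{x\}$. Then $x'R'$ is an arm. For $x'\in U$ we have just seen this. For
$x'\in R$, the arm $R_{x'}$ has order at most $h-1$, so it equals $x'R'$.

Put $Y=N(x)$, so that $u\in Y$ and $|Y|=k/2$. Call a family of disjoint arms
avoiding $x$ a \emph{near-embedding} if
\begin{itemize}
\item their orders are the leg lengths of $T$, except that one \emph{short} arm
has order $h-1$ instead of $h$; and
\item their vertices in even positions are exactly those of $Y\setminus\{u\}$.
\end{itemize}
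We have shown that the finished arms and $x'R'$ form a near-embedding.

\section{The exceptional graphs}\label{sec:structure}

\begin{lemma}\label{lem:twins}
In any near-embedding, every vertex in an odd position has neighborhood $Y$.
\end{lemma}

\begin{proof}
Let $v_1\dots v_{h-1}$ be the short arm. Suppose that $v_{h-1}$ has a neighbor
$w\notin Y$. If $w$ lies on one of the arms, it is in an odd position, and we
replace it there by $x$. Appending $w$ to the short arm now embeds $T$, a
contradiction. Thus $N(v_{h-1})\subseteq Y$, and equality follows from
$d(v_{h-1})\ge k/2$.

For odd $i$, we may therefore replace the short arm by
$v_1\dots v_{i-1}\,v_{h-1}v_{h-2}\dots v_i$ and obtain another near-embedding. By
the first paragraph, $N(v_i)=Y$. This proves the lemma for the short arm of every
near-embedding.

Let $w_1\dots w_m$ be another arm, so $m$ is even and $m\le h$. If $m=h$, move
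$w_m$ to the end of the short arm. If $m<h$, replace the two arms by
\[
v_1\dots v_m\qquad\text{and}\qquad v_{m+1}\dots v_{h-1}\,w_mw_{m-1}\dots w_1.
\]
The second is an arm because $N(v_{m+1})=N(v_{h-1})=Y$. In both cases we obtain a
near-embedding with $w_1,w_3,\dots,w_{m-1}$ in odd positions of the short arm.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:twins}, there is a set $X$ of $k/2$ vertices with neighborhood
$Y$. They are isolated in $G-Y$. By alternating between $X$ and
$Y\setminus\{u\}$, we can build disjoint arms of any even orders with sum at most
$k-2$, using the vertices of $Y\setminus\{u\}$ in any order we wish. Call these
\emph{alternating} arms.

Since all degrees are at least $k/2$, it suffices to show that each
$z\in Z\setminus Y$ is isolated in $G-Y$. Suppose instead that $z$ lies in a
component $C$ of $G-Y$ with at least two vertices. Then $C$ avoids $X$.

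If $T=T_0$, then $z\in A$, so $C$ contains an arm of order two. Alternating arms
complete the embedding.

If $T\ne T_0$, then $h\ge4$. Suppose that some $y\in Y\setminus\{u\}$ has a
neighbor $c\in C$, and let $c'$ be a neighbor of $c$ in $C$. Build alternating
arms for all legs, but give one leg of length $h$ an arm of order $h-2$ ending at
$y$. Appending $cc'$ embeds $T$. If there is no such $y$, then by connectivity
$u$ has a neighbor in $C$, and it is the only vertex outside $C$ that does.
Lemma~\ref{lem:rot} with $U=C$ and $r=u$ gives an arm in $C$ of order at least
$k-1\ge h$. Use its first $h$ vertices for one leg, and alternating arms for the
others. Each case gives a contradiction, so the stated condition is necessary.

Conversely, suppose that all legs are even and that $Y$ is as in the theorem. In
an embedding at $u$, each arm of order $m$ would contain at least $m/2$ vertices
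of $Y\setminus\{u\}$. For $T=T_0$, this is because its first or second vertex is
in $Y$. Otherwise, it is because $V\setminus Y$ is independent. In total we would
need $k/2$ vertices of $Y\setminus\{u\}$, and there are only $k/2-1$.
\end{proof}

\paragraph{Remark.}
The Erd\H os--S\'os bound for spiders follows as in \cite{FHL}. In a graph of
average degree greater than $k-1$, take a subgraph with this property and with as
few vertices as possible. It is connected, satisfies \eqref{eq:density}, and has
a vertex $u$ of degree at least $k$. If $T$ does not embed at $u$, then all legs
are even and the subgraph contains $K_{k/2+1,\,k/2}$, which contains $T$.

\end{document}
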